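\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fill}{\operatorname{Fill}}

\begin{document}

\title{Trichordal conformal restriction: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qian determined the exponents for which a trichordal conformal restriction measure exists, and described its samples on the boundary of the admissible range. We give a short proof of this theorem, including its geometric statements. No hypergeometric function or hypergeometric SLE is involved. Instead, we weight an ordinary SLE$_{8/3}(\rho_1,\rho_2)$ by a power of its harmonic measure, and we deduce the integrability of the weight from a uniqueness property. This gives a rule for removing one side of a restriction sample, which preserves existence in both directions. After two applications of the rule, the admissible range, and in particular the threshold $20/27$, is read off from one quadratic inequality.
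\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A random subset of a planar domain satisfies conformal restriction when conditioning it to stay in a subdomain has the same effect as mapping it conformally into that subdomain. Lawler, Schramm and Werner \cite{LSW} classified such sets when they join two boundary points. There is one law for each exponent $\alpha\ge5/8$, and the smallest exponent corresponds to SLE$_{8/3}$. Sets joining a boundary point to an interior point were classified by Wu \cite{Wu}, and sets joining three boundary points by Qian \cite{Q}. This last case is our subject.

Let $D$ be the unit disc, with three distinct boundary points $a,b,c$. We consider compact connected sets $K\subset\overline D$ with connected complement in the plane and with $K\cap\partial D=\{a,b,c\}$. If $A$ stays away from $a,b,c$ and $D\setminus A$ is a simply connected domain, let $\phi_A:D\setminus A\to D$ be the conformal map fixing the three points. We write $\P(\alpha,\beta,\gamma)$ for the law, unique if it exists, such that for all these $A$,
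\begin{equation}\label{formula}
\P(K\cap A=\emptyset)=F_{\alpha,\beta,\gamma}(A):=\phi_A'(a)^\alpha\,\phi_A'(b)^\beta\,\phi_A'(c)^\gamma .
\end{equation}
Every trichordal restriction measure is of this form \cite[Proposition 1.1]{Q}. That characterization is a separate statement, which we neither use nor reprove. The main theorem of \cite{Q} says which exponents occur. It involves the Brownian intersection exponents
\begin{align*}
\tilde\xi(\alpha,\beta)&=\frac{(\sqrt{24\alpha+1}+\sqrt{24\beta+1}-1)^2-1}{24},\\
\xi(\alpha,\beta,\gamma)&=\frac{(\sqrt{24\alpha+1}+\sqrt{24\beta+1}+\sqrt{24\gamma+1}-3)^2-4}{48}.
\end{align*}
A point $z\in K$ is a \emph{cut-point} if $K\setminus\{z\}$ is not connected. It is a \emph{triple disconnecting point} if $a,b,c$ lie in three different components of $K\setminus\{z\}$, which are then called the \emph{legs}.

\begin{theorem}[Qian]\label{main}
The measure $\P(\alpha,\beta,\gamma)$ exists if and only if
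\begin{itemize}
\item[(i)] $\alpha,\beta,\gamma\ge5/8$,
\item[(ii)] $\alpha\le\tilde\xi(\beta,\gamma)$, $\beta\le\tilde\xi(\alpha,\gamma)$ and $\gamma\le\tilde\xi(\alpha,\beta)$,
\item[(iii)] $\xi(\alpha,\beta,\gamma)\ge2$.
\end{itemize}
A sample $K$ then has the following properties almost surely.
\begin{itemize}
\item[-] It has a triple disconnecting point exactly when $\xi(\alpha,\beta,\gamma)=2$. In that case this point is unique, the rest of $K$ consists of the three legs, and every leg contains infinitely many cut-points.
\item[-] The point $c$ is a cut-point exactly when $\gamma=\tilde\xi(\alpha,\beta)$, and symmetrically for $a$ and $b$.
\end{itemize}
\end{theorem}

\subsection{Discussion of the proof}
For $x\in\R$, put $\Delta(x)=x(2x+1)/3$. This function increases on $[0,\infty)$, and $\Delta(3/4)=5/8$. We will use the identities
\begin{equation}\label{delta}
\Delta(x+y)=\Delta(x)+\Delta(y)+\tfrac43xy,\qquad
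\Delta(x)-\Delta(y)=\tfrac23(x-y)\left(x+y+\tfrac12\right).
\end{equation}
If $(\alpha,\beta,\gamma)=(\Delta(u),\Delta(v),\Delta(w))$ with $u,v,w\ge0$, then $\tilde\xi(\alpha,\beta)=\Delta(u+v)$ and $\xi(\alpha,\beta,\gamma)=(4(u+v+w)^2-1)/12$. Label the points so that $u\le v\le w$. Conditions (i), (ii) and (iii) then become
\begin{equation}\label{range}
u\ge\tfrac34,\qquad w\le u+v,\qquad u+v+w\ge\tfrac52 .
\end{equation}
For example, the least symmetric exponent is $\Delta(5/6)=20/27$.

We show that removing one side of a sample lowers the parameters at the two ends of that side by $3/4$. After removing $(bc)$ and $(ca)$, we are left with a one-sided problem with parameters $u-3/4$, $v-3/4$ and $w-3/2$. It has a solution exactly when
\begin{equation}\label{factor}
\Delta\left(u+v-\tfrac32\right)-\Delta\left(w-\tfrac32\right)=\tfrac23\,(u+v-w)\left(u+v+w-\tfrac52\right)
\end{equation}
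is non-negative. The two factors give (ii) and (iii). When the product vanishes, the one-sided sample is pinched at a point, and this gives both geometric statements.

Drawing the three boundaries one after another is Qian's plan, which extends Werner's construction in the chordal case \cite[\S5.2]{W1}. In \cite{Q}, and for other central charges in \cite{Q2}, the boundaries are hypergeometric SLEs. The proof in \cite{Q} constructs these processes, finds their boundary behavior, and bounds a hypergeometric local martingale in three ranges of parameters. It then treats several limiting cases, classifies the two-sided measures, and obtains the necessity of (iii) from a singular conditioning and the characterization result. Three observations let us omit these steps.
\begin{itemize}
\item Weighting a boundary curve by a power of its harmonic measure, seen from the opposite marked point, changes the exponent at that point only. So it is enough to treat one value of this exponent, and we choose one for which the curve is an SLE$_{8/3}(\rho_1,\rho_2)$. The weight is integrable because the \emph{inverse} weight is bounded and transforms a known probability measure into this SLE.
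\item One identity, \eqref{key} below, both builds a sample from its pieces and decomposes a given sample. Existence and non-existence are therefore proved together.
\item If the sides are removed in the right order, the degenerate cases all occur at the last, one-sided, step.
\end{itemize}

Several ingredients are borrowed. The proof of the one-sided range (Proposition \ref{one}) follows \cite[\S5]{Q}, where the weighted description of the special case $\P(5/8,5/8,1)$ is also mentioned in the introduction. The local martingale of \S\ref{sec:sle} comes from \cite{LSW,D1}, and using it as a density is the boundary perturbation method, see \cite{KL,D2}. The symmetry argument for (i) is that of \cite{LSW}. Our weight is a conformal derivative. SLE curves weighted in this way appear in the work of Ang, Holden and Sun \cite{AHS}, who compute moments by conformal welding, and in Yu's description \cite{Yu} of time-reversals, which builds on Zhan \cite{Z}. Xie \cite{X} uses such a weight to prove uniqueness results, and notes that it changes restriction exponents. We need no result from these last four papers or from \cite{Q}.

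\subsection{Outline}
Section \ref{sec:prel} collects notations and the standard facts that we quote. Section \ref{sec:sle} contains the only It\^o computation. One-sided measures and their reweighting are treated in \S\ref{sec:one}, the removal of a side in \S\ref{sec:remove}, and Theorem \ref{main} in \S\ref{sec:three}.

\section{Notations and preliminaries}\label{sec:prel}

\subsection{Notations}\label{sec:not}
A \emph{triangle} $T=(D;a,b,c)$ is a Jordan domain of the Riemann sphere with three marked boundary points, its vertices. Its \emph{sides} are the open arcs $(ab),(bc),(ca)$, with closures $[ab],[bc],[ca]$. Let $S$ be a non-empty set of sides, which we call \emph{free}.

A \emph{hull attached to $S$} is a compact set $A=\overline{A\cap D}$ such that $D\setminus A$ is a simply connected domain and $A\cap\partial D$ lies in the free sides. It is a disjoint union of hulls attached to the individual sides. We define $\phi_A$ and $F=F_{\alpha,\beta,\gamma}$ as in \eqref{formula}, the derivatives being computed after mapping $D$ to a disc. In $\H$ this means that $\phi'(\infty)=\lim_{z\to\infty}z/\phi(z)$. The definitions are invariant under conformal and anticonformal maps, so that vertices can be relabelled at will. By the chain rule, if $B$ and $A\cup B$ are hulls, then
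\begin{equation}\label{chain}
F(A\cup B)=F(B)\,F(\phi_B(A)),
\end{equation}
where $\phi_B(A)$ stands for the closure of $\phi_B(D\cap A\setminus B)$.

An \emph{$S$-configuration} is a set $K=\overline D\setminus\bigcup_{I\in S}O_I$, where the $O_I$ are disjoint, relatively open in $\overline D$, connected and simply connected, and $O_I\cap\partial D=I$. When all sides are free, these are the sets of the introduction. We write $\P^S(\alpha,\beta,\gamma)$ for a law on $S$-configurations satisfying \eqref{formula} for all hulls attached to $S$.

As in \cite[\S3]{LSW}, the events $\{K\cap A=\emptyset\}$ form, together with the empty event, a $\pi$-system that generates the $\sigma$-field. Hence $\P^S(\alpha,\beta,\gamma)$ is \emph{unique} if it exists. It is enough to check \eqref{formula} for a fixed countable family of hulls, since hulls can be approximated from outside by filled unions of dyadic squares, and both sides of \eqref{formula} pass to the limit. Uniqueness and \eqref{chain} give the restriction property: under $\P^S(\alpha,\beta,\gamma)$, for $B$ attached to $S$ and measurable $f\ge0$,
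\begin{equation}\label{restr}
\E\left[\one_{K\cap B=\emptyset}\,f(\phi_B(K))\right]=F_{\alpha,\beta,\gamma}(B)\,\E[f(K)].
\end{equation}

For $E\subset\overline D$, let $\Fill(E)$ be the union of $\overline E$ and of the components of $\overline D\setminus\overline E$ that do not meet $\partial D$. Note that
\begin{equation}\label{fill}
\text{if $z\in E$ and $E\setminus\{z\}$ is connected, then so is $\Fill(E)\setminus\{z\}$.}
\end{equation}
Indeed, $E\setminus\{z\}$ is dense in $\overline E\setminus\{z\}$, and every added component has a boundary point in $\overline E\setminus\{z\}$.

For a conformal map $h$, we put $h[x,y]=(h(x)-h(y))/(x-y)$ and $h[x,x]=h'(x)$. For a bounded hull $A$ in $\H$, let $g_A:\H\setminus A\to\H$ be the conformal map with $g_A(z)=z+o(1)$ at infinity. The map $\phi:\H\setminus A\to\H$ that fixes $x,y,\infty$ is an affine function of $g_A$, and
\begin{equation}\label{convert}
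\phi'(x)=\frac{g_A'(x)}{g_A[x,y]},\qquad\phi'(y)=\frac{g_A'(y)}{g_A[x,y]},\qquad\phi'(\infty)=g_A[x,y].
\end{equation}

\subsection{Brownian excursions}
Let $\nu_{x,y}$ be the law of a Brownian excursion in $\H$ from $x$ to $y$. It avoids a hull $A$ with probability $\phi'(x)\phi'(y)/\phi[x,y]^2$, for any conformal map $\phi:\H\setminus A\to\H$ (see \cite{V} and \cite[Proposition 4.1]{LSW}). The measure $\mu=\iint_{x<y}\nu_{x,y}\,dx\,dy/(x-y)^2$ on unoriented paths is conformally invariant \cite{W2}, so it is defined in every triangle.

\begin{lemma}\label{cloud}
Let $t\ge0$.
\begin{itemize}
\item[(1)] Let $\mathcal C_{ab}(t)$ be a Poisson process of excursions with both ends on $(ab)$, with intensity $2t\mu$. It avoids a hull $A$ attached to the other two sides with probability $F_{t,t,0}(A)$.
\item[(2)] Let $\mathcal C_b(t)$ be a Poisson process of excursions joining $(ab)$ to $(bc)$, with intensity $t\mu$. It avoids a hull $A$ attached to $(ca)$ with probability $F_{0,-t,0}(A)$. If $t>0$, it is almost surely non-empty.
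\end{itemize}
\end{lemma}

\begin{proof}
Take $a<b<c$ on $\R$. The endpoints of the excursions that hit $A$ have density
\[
\frac1{(x-y)^2}-\frac{\phi_A'(x)\phi_A'(y)}{(\phi_A(x)-\phi_A(y))^2}=-\partial_x\partial_y\log\phi_A[x,y].
\]
Now $\phi_A[x,y]=1$ when $x,y$ are distinct vertices. So the integral of this density is $-\frac12\log(\phi_A'(a)\phi_A'(b))$ over $a<x<y<b$, and $\log\phi_A'(b)$ over $a<x<b<y<c$. Finally, $(x-y)^{-2}$ is not integrable over the latter region.
\end{proof}

Only finitely many excursions hit a given hull, and the position of $c$ plays no role in (1). Thus the closures of the two clouds meet $\partial D$ only within $[ab]$ and $[ab]\cup[bc]$ respectively. If the endpoints of an independent cloud $\mathcal C$ lie on sides that are not free, we can therefore \emph{add} it to an $S$-configuration $K$, by forming $\Fill(K\cup\mathcal C)$. Avoidance probabilities multiply, so exponents add.

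\subsection{Loewner evolutions}\label{sec:loewner}
Throughout, $\kappa=8/3$. Let $z\in\{-1,1\}$ and let $q_1,q_2$ satisfy
\[
q_1>-\tfrac34,\qquad q_1+q_2\ge0\ \text{ if }z=-1,\qquad q_2\ge0\ \text{ if }z=1.
\]
The SLE$_\kappa(\kappa q_1,\kappa q_2)$ with force points $0^-$ and $z$ is the Loewner chain $(g_t)$ in $\H$ driven by $W$, where
\begin{equation}\label{sde}
dW_t=\sqrt\kappa\,d\mathsf B_t+\kappa\sum_{i=1,2}\frac{q_i\,dt}{W_t-Z^i_t},\qquad dZ^i_t=\frac{2\,dt}{Z^i_t-W_t}.
\end{equation}
Here $\mathsf B$ is a Brownian motion, $(W_0,Z^1_0,Z^2_0)=(0,0,z)$, and $W\ge Z^1$ with instantaneous reflection. We quote the following standard facts, see \cite[Theorem 1.3, \S2 and Remark 5.3]{MS} and \cite[Lemma 8.3]{LSW}.
\begin{itemize}
\item The solution exists and is unique in law. The chain is generated by a continuous simple curve $\eta$ that tends to $\infty$, and $Z^1_t$ is the left image under $g_t$ of $\min(\eta[0,t]\cap\R)$.
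\item Almost surely, $\eta\cap\R\subset(-1,0]$ if $z=-1$, and $\eta\cap\R\subset(-\infty,0]$ if $z=1$.
\item Almost surely, $\eta\cap\R=\{0\}$ if $q_1\ge-1/4$, and $\eta\cap\R$ is infinite if $q_1<-1/4$.
\end{itemize}
(Near time $0$, the process $(W-Z^1)/\sqrt\kappa$ is absolutely continuous with respect to a Bessel process of dimension $2q_1+5/2$.)

\section{SLE in a subdomain}\label{sec:sle}

Let $\eta$ be as in \S\ref{sec:loewner} and let $\Q$ be its law. For $z=-1$, put $X=\min(\eta\cap\R)$. We consider hulls $A$ of the triangle $(\H;0,z,\infty)$ of three types. In each case $\eta$ does not visit the sides to which $A$ is attached. On the event $\eta\cap A=\emptyset$, the set $A\cap\H$ lies in one component $\Omega$ of $\H\setminus\eta$. This is a Jordan domain with $\infty$ on its boundary, and we define a weight $N$ as follows.
\begin{itemize}
\item[(I)] Let $z=-1$ and $A\cap\R\subset(0,\infty)$. Put $N=1$.
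\item[(II)] Let $z=-1$ and $A\cap\R\subset(-\infty,-1)$; if $q_1\ge-1/4$, we also allow $A$ to meet $(-1,0)$. With $\chi:\Omega\setminus A\to\Omega$ fixing $X,-1,\infty$, put
\[
N=\chi'(X)^{\Delta(q_1)}\,\chi'(-1)^{\Delta(q_2)}\,\chi'(\infty)^{\Delta(q_1+q_2)}.
\]
\item[(III)] Let $z=1$ and $A\cap\R\subset(0,1)$. With $\chi:\Omega\setminus A\to\Omega$ fixing $0,1,\infty$, put $N=(\chi'(1)\chi'(\infty))^{\Delta(q_2)}$.
\end{itemize}

\begin{lemma}\label{sle}
In all three cases, for every measurable function $f\ge0$ of the curve,
\[
\E_\Q\left[\one_{\eta\cap A=\emptyset}\,N\,f(\phi_A(\eta))\right]
=\phi_A'(0)^{\Delta(q_1+3/4)}\,\phi_A'(z)^{\Delta(q_2)}\,\phi_A'(\infty)^{\Delta(q_1+q_2+3/4)}\;\E_\Q[f(\eta)].
\]
\end{lemma}

\begin{proof}
Put $q_0=3/4$ and $Z^0=W$. Before the time $\tau$ at which $\eta$ hits $A$, let $h_t=g_{g_t(A)}$ and
\[
M_t=\prod_{0\le i\le2}h_t'(Z^i_t)^{\Delta(q_i)}\prod_{0\le i<j\le2}h_t[Z^i_t,Z^j_t]^{4q_iq_j/3}.
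\]
By \eqref{delta} and \eqref{convert}, $M_0$ is the constant on the right-hand side of the lemma.

\emph{Step 1: It\^o's formula.} We drop the index $t$ and set
\[
s=\frac{h''(W)}{h'(W)},\quad x_i=\frac1{W-Z^i},\quad y_i=\frac{h'(W)}{h(W)-h(Z^i)},\quad x=q_1x_1+q_2x_2,\quad y=q_1y_1+q_2y_2 .
\]
Recall from \cite[\S5]{LSW} that
\[
\partial_th(\zeta)=\frac{2h'(W)^2}{h(\zeta)-h(W)}-\frac{2h'(\zeta)}{\zeta-W},
\]
and that at $\zeta=W$ this gives $\partial_th=-3h''$ and $\partial_th'=(h'')^2/(2h')-\frac43h'''$. For $\kappa=8/3$ we get $d\,h(W)=h'(W)(dW-\frac53s\,dt)$ and
\begin{align*}
d\log h'(W)&=s\,dW-\tfrac56s^2\,dt,\\
d\log h'(Z^i)&=2(x_i^2-y_i^2)\,dt,\\
d\log h[Z^1,Z^2]&=2(x_1x_2-y_1y_2)\,dt,\\
d\log h[W,Z^i]&=(y_i-x_i)\,dW+\left(\tfrac23(y_i^2-x_i^2)-\tfrac53sy_i\right)dt .
\end{align*}
The times when $W=Z^1$ contribute nothing, because they have zero Lebesgue measure and $h[\cdot,\cdot]$ is smooth and positive across the diagonal. We sum these lines using $2\Delta(q)-\frac23q=\frac43q^2$. With $\theta=\frac58s+y-x$ and $dW=\sqrt\kappa\,d\mathsf B+\kappa x\,dt$, the result is
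\[
d\log M=\theta\,dW-\tfrac43\left((\theta+x)^2-x^2\right)dt=\sqrt\kappa\,\theta\,d\mathsf B-\tfrac\kappa2\theta^2\,dt .
\]
So $M$ is a local martingale on $[0,\tau)$.

Stop at the first time $\tau_n$ when $t\ge n$, $|\log M_t|\ge n$ or $\operatorname{dist}(\eta(t),A)\le1/n$, and weight by $M_{\tau_n}/M_0$. By Girsanov's theorem, the drift of $W$ becomes $\kappa(\frac58s+y)$. Hence, for a new Brownian motion $\tilde{\mathsf B}$,
\[
d\,h(W)=h'(W)\left(\sqrt\kappa\,d\tilde{\mathsf B}+\kappa y\,dt\right),\qquad d\,h(Z^i)=\frac{2h'(W)^2\,dt}{h(Z^i)-h(W)} .
\]
This is the system \eqref{sde} for the curve $g_A(\eta)$, in its own time $\int h'(W)^2dt$. Let $\Q^A$ be the image of $\Q$ under $\phi_A^{-1}$, with curves parametrized by capacity. By uniqueness in law and scaling, the weighted law agrees with $\Q^A$ up to $\tau_n$. Under $\Q^A$ the curve never hits $A$, since under $\Q$ it does not visit the sides to which $A$ is attached. Letting $n\to\infty$, we see that on $\sigma(\eta[0,t])$, the density of $\Q^A$ with respect to $\Q$ is $\one_{t<\tau}M_t/M_0$.

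\emph{Step 2: $M_t\to N$ when $\tau=\infty$.} This step is deterministic. It applies to any curve that avoids $A$ and has the properties listed in \S\ref{sec:loewner}, so it applies under both $\Q$ and $\Q^A$.

Let $\psi:\Omega\to\H$ be conformal with $\psi(\infty)=\infty$, and fix $R>0$. The set $\psi^{-1}(\overline\H\cap\{|\zeta|\le R\})$ is bounded, so it misses $\eta[t,\infty)$ for large $t$. For such $t$, the map $g_t\circ\psi^{-1}$ extends by reflection to a univalent function on $\{|\zeta|<R\}$ that omits $W_t$. Let $L_t$ be the increasing real affine map such that $L_t\circ g_t\circ\psi^{-1}(\zeta)=\zeta+O(\zeta^2)$ at $0$. As $R$ is arbitrary, Koebe's distortion and one-quarter theorems show that
\[
L_t\circ g_t\circ\psi^{-1}\to\mathrm{id}\ \text{ locally uniformly},\qquad|L_t(W_t)|\to\infty .
\]
Applying $L_t$ to $g_t(A)$ and to the points $Z^i_t$ does not change $M_t$. After this normalization, the hull stays bounded and $h_t$ converges to $g_{\psi(A)}$ away from $\psi(A)$, by Carath\'eodory's kernel theorem. The force points on the side of $\Omega$ converge, to $\psi(X)$ and $\psi(-1)$ in case (II), and to $\psi(1)$ in case (III). The other force points lie beyond the driving point, and go to infinity with it. Since $h_t(\zeta)=\zeta+O(1/\zeta)$ uniformly in $t$, every factor of $M_t$ that involves a point going to infinity tends to $1$. By \eqref{delta} and \eqref{convert}, the product of the remaining factors tends to $N$.

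\emph{Step 3: Conclusion.} If a probability measure has densities with respect to another one along a filtration, then its absolutely continuous part has their limit as density, and its singular part is carried by the event that they are unbounded \cite[Theorem 4.3.5]{Du}. By Step 2, this event is $\Q^A$-null. Hence $d\Q^A=\one_{\eta\cap A=\emptyset}(N/M_0)\,d\Q$, which is the lemma.
\end{proof}

\section{One-sided restriction}\label{sec:one}

In this section $(ca)$ is the only free side, and $O=O_{(ca)}$. We fix $u,w\ge0$, and we abbreviate $\P_\beta=\P^{(ca)}(\Delta(u),\beta,\Delta(w))$ and $F_\beta=F_{\Delta(u),\beta,\Delta(w)}$.

\subsection{Range of existence}

\begin{proposition}\label{one}
The law $\P_\beta$ exists if and only if $\beta\le\Delta(u+w)$. Almost surely, neither $a$ nor $c$ is a cut-point of its sample $K$, and the following holds.
\begin{itemize}
\item[(1)] If $\beta=\Delta(u+w)$, then $K\setminus\{b\}$ has exactly two components, one containing $a$ and the other $c$. If moreover $w<1/2$, then infinitely many points of $(bc)$ separate $b$ from $c$ in $K$. If $u<1/2$, the same is true with $a$ in place of $c$.
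\item[(2)] If $\beta<\Delta(u+w)$, then $K\setminus\{b\}$ is connected and $b\notin\overline O$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $\beta=\Delta(u+w)$, and take $T=(\H;1,\infty,0)$. If $w>0$, let $\eta$ be the SLE with $z=1$, $q_1=w-3/4$ and $q_2=u$. If $w=0$, let $\eta=[bc]$. In both cases $\eta$ is a simple curve from $c$ to $b$. Let $\Omega$ be the domain to its right. Given $\eta$, sample the cloud $\mathcal C=\mathcal C_{ab}(\Delta(u))$ in $\Omega$, and put
\[
K_c=\Fill(\eta\cup[bc]),\qquad K_a=\Fill(\mathcal C\cup[ab]),\qquad K=K_a\cup K_c .
\]
Then $K$ has law $\P_\beta$. For $w=0$, this is Lemma \ref{cloud}. For $w>0$, the same lemma shows that $K$ avoids $A$ with conditional probability $\one_{\eta\cap A=\emptyset}N$ given $\eta$, and we apply case (III) of Lemma \ref{sle} with $f=1$.

The compact sets $K_a$ and $K_c$ meet only at $b$. By \eqref{fill}, each of them stays connected when a vertex is removed. Hence $K\setminus\{a\}$ and $K\setminus\{c\}$ are connected, and $K\setminus\{b\}$ has two components. If $w<1/2$, then $\eta\cap(bc)$ is infinite. Each of its points lies in $\partial\Omega\setminus K_a$, so it can be joined to $(ca)$ by an arc in $O$, and it therefore separates $b$ from $c$ in $K$. The statement for $u<1/2$ follows by exchanging $a$ and $c$ and using uniqueness. This proves (1).

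If $\beta<\Delta(u+w)$, we obtain $\P_\beta$ by adding $\mathcal C_b(\Delta(u+w)-\beta)$ to the previous sample. This cloud is non-empty. Each of its excursions joins $(ab)$ to $(bc)$ and separates $b$ from $(ca)$. Hence $b\notin\overline O$, and by \eqref{fill} no vertex is a cut-point.

If $\P_\beta$ existed for some $\beta>\Delta(u+w)$, adding $\mathcal C_b(\beta-\Delta(u+w))$ would give a sample of $\P_{\Delta(u+w)}$ that contains a path from $a$ to $c$ avoiding $b$. This contradicts (1).
\end{proof}

\subsection{Changing the middle exponent}
Take now $T=(\H;\infty,-1,0)$. For a configuration with $b\notin\overline O$, we define the harmonic measure of $O$ seen from $b$ by
\[
Y(K)=\lim_{\eps\to0}\frac\pi\eps\,\P\left(\text{Brownian motion from $-1+i\eps$ hits $\overline O$ before leaving $\H$}\right).
\]
It is finite, being the normal derivative of a bounded harmonic function that vanishes on $\R$ near $-1$. A path that leaves $\H$ through $(0,\infty)$ first enters $O$, so that $Y\ge1$. If $B$ is a hull contained in $O$, then Brownian motion reaches $\overline O$ before $B$, and conformal invariance gives
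\begin{equation}\label{cov}
Y(K)=\phi_B'(b)\,Y(\phi_B(K)).
\end{equation}

\begin{lemma}\label{tilt}
If $\beta,\beta'<\Delta(u+w)$, then $0<\E_\beta[Y^{\beta'-\beta}]<\infty$ and
\[
d\P_{\beta'}=\frac{Y^{\beta'-\beta}}{\E_\beta[Y^{\beta'-\beta}]}\,d\P_\beta .
\]
\end{lemma}

\begin{proof}
By Proposition \ref{one}, both laws exist, and $1\le Y<\infty$ under each of them. Suppose that $t=\beta'-\beta\le0$, so that $0<Y^t\le1$. By \eqref{cov} and \eqref{restr},
\[
\E_\beta\left[\one_{K\cap B=\emptyset}\,Y^t\right]=\phi_B'(b)^t\,F_\beta(B)\,\E_\beta[Y^t]=F_{\beta'}(B)\,\E_\beta[Y^t],
\]
and uniqueness gives the claim. If $\beta'>\beta$, we exchange the roles of $\beta$ and $\beta'$ and invert the density, which is positive and finite.
\end{proof}

\section{Removing one side}\label{sec:remove}

We keep the notations $\P_\beta$ and $F_\beta$, and we now assume that
\begin{equation}\label{hyp}
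u\ge\tfrac34,\qquad w>0,\qquad\beta<\Delta(u+w).
\end{equation}

\subsection{The boundary curve}\label{sec:curve}
In $T=(\H;\infty,-1,0)$, let $\Q$ be the law of the SLE with $z=-1$, $q_1=w-3/4$ and $q_2=u-w$. These values are allowed since $q_1+q_2=u-3/4\ge0$. By case (I) of Lemma \ref{sle}, the closed region to the left of this curve has law $\P_{\beta_0}$, where $\beta_0=\Delta(u-w)$. By \eqref{delta}, $\beta_0<\Delta(u+w)$. Lemma \ref{tilt} therefore identifies $\P_\beta$ with $\Q$ weighted by $Y^{\beta-\beta_0}$.

In particular, under $\P_\beta$ the set $O_{(ca)}$ is the region between $(ca)$ and a simple curve $\eta$ from $c$ to $a$. If $w\ge1/2$, this curve meets $\partial D$ only at its endpoints. If $w<1/2$, it also meets $(bc)$, at infinitely many points, but it avoids $b$ and the other sides.

Let $X$ be the last point of $\eta$ on $[bc]$. Let $D_\eta$ be the component of $D\setminus\eta$ with $b$ on its boundary, and define the triangle
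\[
T_\eta=(D_\eta;a,b,X).
\]
The arc $(ab)$ is a side of $T_\eta$, and so is $(bc)$ when $w\ge1/2$.

\subsection{The equivalence}

\begin{proposition}\label{remove}
Assume \eqref{hyp}. Let $S'=\{(ab)\}$, or let $S'=\{(ab),(bc)\}$ and $w\ge1/2$. Put $S=S'\cup\{(ca)\}$. Then
\[
\P^S\left(\Delta(u),\beta,\Delta(w)\right)\text{ exists}\quad\Longleftrightarrow\quad
\P^{S'}\left(\Delta(u-\tfrac34),\beta,\Delta(w-\tfrac34)\right)\text{ exists}.
\]
Under the first law, $O_{(ca)}$ is distributed as under $\P_\beta$, and given its boundary curve $\eta$, the family $(O_I)_{I\in S'}$ follows the second law in $T_\eta$.
\end{proposition}

\begin{proof}
Let $A$ be a hull attached to $S'$. If $\eta$ avoids $A$, then $A$ is a hull of $T_\eta$, and every hull of $T_\eta$ attached to $S'$ arises in this way. Let $\chi:D_\eta\setminus A\to D_\eta$ fix $a,b,X$, and put
\[
G_\eta(A)=\one_{\eta\cap A=\emptyset}\;\chi'(a)^{\Delta(u-3/4)}\,\chi'(b)^\beta\,\chi'(X)^{\Delta(w-3/4)} .
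\]
We claim that for every hull $B$ attached to $(ca)$ and disjoint from $A$,
\begin{equation}\label{key}
\E_\beta\left[\one_{\eta\cap B=\emptyset}\,G_\eta(A)\right]=F_\beta(A\cup B).
\end{equation}

Suppose first that $B$ is empty. Let $\psi_\eta$ be the conformal map from $T_\eta$ to $T$ that respects the vertices. Conformal invariance gives $Y(\eta)=\psi_\eta'(b)$. The maps $\psi_{\phi_A(\eta)}\circ\phi_A$ and $\psi_\eta\circ\chi$ both send $D_\eta\setminus A$ onto $D$ and respect the vertices, so they are equal. Differentiating at $b$, we find
\[
Y(\phi_A(\eta))=Y(\eta)\,\chi'(b)/\phi_A'(b).
\]
Let $t=\beta-\beta_0$, and apply case (II) of Lemma \ref{sle} with $f=Y^t$. Since $G_\eta(A)=\one_{\eta\cap A=\emptyset}\,N\chi'(b)^t$, we get
\[
\E_\Q\left[G_\eta(A)\,Y^t\right]=\phi_A'(b)^t\,F_{\beta_0}(A)\,\E_\Q[Y^t]=F_\beta(A)\,\E_\Q[Y^t].
\]
By Lemma \ref{tilt}, this says that $\E_\beta[G_\eta(A)]=F_\beta(A)$.

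For general $B$, on the event $\eta\cap B=\emptyset$ the map $\phi_B$ sends $T_\eta$ conformally onto $T_{\phi_B(\eta)}$. Hence $G_\eta(A)=G_{\phi_B(\eta)}(\phi_B(A))$. By \eqref{restr} and the previous case, the left-hand side of \eqref{key} equals $F_\beta(B)F_\beta(\phi_B(A))$. The claim now follows from \eqref{chain}.

Suppose that the second law exists. Sample $\eta$ according to $\P_\beta$, and then sample $(O_I)_{I\in S'}$ according to the second law in $T_\eta$. Together with $O_{(ca)}$, these sets define an $S$-configuration. Every hull attached to $S$ is a disjoint union $A\cup B$ as above, and the probability of avoiding it is the left-hand side of \eqref{key}. So this configuration follows the first law.

Conversely, let $K$ follow the first law. By uniqueness, $O_{(ca)}$ is distributed as under $\P_\beta$, and this defines $\eta$. Fix $A$. For every $B$ attached to $(ca)$,
\[
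\P(K\cap A=\emptyset,\ \eta\cap B=\emptyset)=\E_\beta\left[\one_{\eta\cap B=\emptyset}\,G_\eta(A)\right].
\]
Indeed, both sides equal $F_\beta(A\cup B)$ if $A\cap B=\emptyset$, and both vanish otherwise. The events $\{\eta\cap B=\emptyset\}$ form a $\pi$-system generating $\sigma(\eta)$, so that $\P(K\cap A=\emptyset\mid\eta)=G_\eta(A)$ almost surely. This holds simultaneously for all $A$ in the countable family of \S\ref{sec:not}, and then for all $A$ by approximation. For almost every $\eta$, the conditional law of $(O_I)_{I\in S'}$ is thus the second law in $T_\eta$. In particular, that law exists.
\end{proof}

\section{Three-sided restriction}\label{sec:three}

We now prove Theorem \ref{main}.

\subsection{The condition at each marked point}
Suppose that $\P(\alpha,\beta,\gamma)$ exists. To prove (i), it is enough by symmetry to show that $\alpha\ge5/8$. Let $K_r$ be a sample in $(\H;0,r,\infty)$. By \eqref{convert}, for every bounded hull $A$ that avoids $0$,
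\begin{equation}\label{zoom}
\P(K_r\cap A=\emptyset)=g_A'(0)^\alpha\,g_A'(r)^\beta\,g_A[0,r]^{\gamma-\alpha-\beta}\underset{r\to\infty}{\longrightarrow}g_A'(0)^\alpha .
\end{equation}
Since $g_A'(0)<1$ for non-empty $A$, we have $\alpha\ge0$.

For $t\ge0$, let $J_t$ be the filling of the negative half-line together with the cloud of Lemma \ref{cloud}(1) on it, with parameter $t$. It avoids a hull $A$ attached to $(0,\infty)$ with probability $g_A'(0)^t$. Put $p(t)=\P(i\notin J_t)$. The event $\{i\notin J_\alpha\}$ is a countable union of events $\{J_\alpha\cap A_n=\emptyset\}$, where the hulls $A_n$ contain $i$ and are attached to $(0,\infty)$. Finite intersections of such events have the same form. So inclusion--exclusion and \eqref{zoom} give
\[
\liminf_{r\to\infty}\P(i\in O_{(ab)})\ge\sup_m\lim_{r\to\infty}\P\Big(\bigcup_{n\le m}\{K_r\cap A_n=\emptyset\}\Big)=p(\alpha).
\]
The mirror images of the $A_n$ give the same bound for $O_{(ca)}$. These two sets are disjoint, so $p(\alpha)\le1/2$.

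The SLE$_{8/3}$ curve avoids $A$ with probability $g_A'(0)^{5/8}$ \cite[Theorem 6.1]{LSW}. Its law is symmetric, and it almost surely misses $i$ \cite{RS}. By uniqueness, $p(5/8)=1/2$. If $\alpha<5/8$, superposing two clouds gives $1/2\le p(\alpha)\,p(5/8-\alpha)$. But $p(5/8-\alpha)<1$, because with positive probability an excursion separates $i$ from $(0,\infty)$. Hence $p(\alpha)>1/2$, which is a contradiction.

\subsection{Range of existence}\label{sec:range}
We write $\P^S[x,y,z]$ for $\P^S(\Delta(x),\Delta(y),\Delta(z))$, and we omit $S$ when all sides are free. As (i) is necessary, it remains to consider $\P[u,v,w]$ for $3/4\le u\le v\le w$.

Suppose that $w>3/4$. We use Proposition \ref{remove} twice, first with the vertices relabelled so as to remove $(bc)$, and then as stated to remove $(ca)$. We then use Proposition \ref{one} with $(ab)$ as the free side. This gives
\begin{align*}
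\P[u,v,w]\text{ exists}
&\iff\P^{(ab),(ca)}\left[u,\,v-\tfrac34,\,w-\tfrac34\right]\text{ exists}\\
&\iff\P^{(ab)}\left[u-\tfrac34,\,v-\tfrac34,\,w-\tfrac32\right]\text{ exists}\\
&\iff\Delta\left(w-\tfrac32\right)\le\Delta\left(u+v-\tfrac32\right).
\end{align*}
The hypotheses hold in the first line because $v,w\ge3/4$ and $u<v+w$. They hold in the second line because $u\ge3/4$, $w-3/4>0$ and $0\le v-3/4<u+(w-3/4)$.

By \eqref{factor}, the last condition is $(u+v-w)(u+v+w-5/2)\ge0$. The two factors have sum $2(u+v)-5/2>0$. So their product is non-negative if and only if both are non-negative, which is \eqref{range}.

The remaining point $u=v=w=3/4$ violates \eqref{range}, and we must exclude it. The first equivalence above is still valid there, so that $\P^{(ab),(ca)}[\frac34,0,0]$ would exist. Adding a cloud with parameter $\Delta(\eps)$ on $(bc)$ would give $\P^{(ab),(ca)}[\frac34,\eps,\eps]$, and hence $\P[\frac34,\frac34+\eps,\frac34+\eps]$. We have just seen that this law does not exist for $0<\eps<1/8$. The existence part of Theorem \ref{main} is proved.

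\subsection{Geometric properties}
Assume \eqref{range}, with $u\le v\le w$. The two applications of Proposition \ref{remove} describe a sample $K$ as follows. The set $O_{(bc)}$ is bounded by a simple curve $\eta_1$ from $c$ to $b$, and $O_{(ca)}$ by a simple curve $\eta_2$ from $c$ to $a$. Let $X$ be their last common point. By \S\ref{sec:curve}, applied with $w-3/4$ in place of $w$,
\begin{equation}\label{touch}
X=c\ \text{ if }w\ge\tfrac54,\qquad\quad X\ne c\text{ and $\eta_1\cap\eta_2$ is infinite}\ \text{ if }w<\tfrac54 .
\end{equation}
The arcs $\eta_1[X,b]$, $\eta_2[X,a]$ and $[ab]$ bound a triangle with vertices $a,b,X$. We have
\[
K=L\cup K',\qquad L\cap K'=\{X\},\qquad L=\Fill\left(\eta_1[c,X]\cup\eta_2[c,X]\right),
\]
where, given the two curves, $K'$ has law $\P^{(ab)}[u-\frac34,v-\frac34,w-\frac32]$ in this triangle. Proposition \ref{one} applies to $K'$, with $X$ as the middle vertex.

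We make three remarks that hold for all parameters.
\begin{itemize}
\item The points $a$ and $b$ are not cut-points of $K'$, hence not of $K$. This agrees with the theorem, since $u<v+w$ and $v<u+w$.
\item If $X\ne c$, then $L\setminus\{c\}$ and $L\setminus\{X\}$ are connected by \eqref{fill}. In particular, $c$ is then not a cut-point of $K$.
\item A triple disconnecting point lies on each of the three paths $\eta_1$, $\eta_2$ and $\eta_1[X,b]\cup\eta_2[X,a]$. It can therefore only be $X$.
\end{itemize}
It remains to decide how $X$ disconnects $K$, and this is determined by \eqref{factor}.

\emph{Neither factor vanishes.} By Proposition \ref{one}(2), the set $K'\setminus\{X\}$ is connected. So $K$ has no triple disconnecting point. If $X=c$, then $K=K'$, so that $c$ is not a cut-point in this case either.

\emph{The case $w=u+v$, that is, $\gamma=\tilde\xi(\alpha,\beta)$.} Here $w\ge3/2$, so $X=c$ and $K=K'$ by \eqref{touch}. By Proposition \ref{one}(1), the point $c$ is a cut-point. There is no triple disconnecting point, since the only candidate is a vertex.

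\emph{The case $u+v+w=5/2$, that is, $\xi(\alpha,\beta,\gamma)=2$.} Here $u\le v\le w\le1$, so $X\ne c$ by \eqref{touch}. By Proposition \ref{one}(1), the set $K\setminus\{X\}$ has exactly three components. They are $L\setminus\{X\}$, which contains $c$, and the two components of $K'\setminus\{X\}$, which contain $a$ and $b$. Thus $X$ is the unique triple disconnecting point.

In this last case $u-3/4$ and $v-3/4$ are less than $1/2$. Proposition \ref{one}(1) then gives infinitely many points that separate $a$ from $X$ in $K'$, and likewise for $b$. They are cut-points of $K$, because $L$ is attached to $K'$ only at $X$. Finally, each point of $\eta_1\cap\eta_2$ other than $c$ is accessible from both $O_{(bc)}$ and $O_{(ca)}$, so it separates $c$ from $a$ in $K$. By \eqref{touch}, the leg of $c$ also contains infinitely many cut-points. This completes the proof of Theorem \ref{main}. \qed

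\begin{thebibliography}{99}

\bibitem{AHS} M. Ang, N. Holden and X. Sun, \emph{Integrability of SLE via conformal welding of random surfaces}, arXiv:2104.09477.

\bibitem{D1} J. Dub\'edat, \emph{SLE$(\kappa,\rho)$ martingales and duality}, Ann. Probab. 33 (2005), 223--243.

\bibitem{D2} J. Dub\'edat, \emph{Duality of Schramm--Loewner evolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 697--724.

\bibitem{Du} R. Durrett, \emph{Probability: Theory and Examples}, fifth edition, Cambridge University Press, 2019.

\bibitem{KL} M. Kozdron and G. Lawler, \emph{The configurational measure on mutually avoiding SLE paths}, arXiv:math/0605159.

\bibitem{LSW} G. Lawler, O. Schramm and W. Werner, \emph{Conformal restriction: the chordal case}, J. Amer. Math. Soc. 16 (2003), 917--955.

\bibitem{MS} J. Miller and S. Sheffield, \emph{Imaginary geometry I: interacting SLEs}, Probab. Theory Related Fields 164 (2016), 553--705.

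\bibitem{Q} W. Qian, \emph{Conformal restriction: the trichordal case}, Probab. Theory Related Fields 171 (2018), 709--774; arXiv:1602.03416.

\bibitem{Q2} W. Qian, \emph{Generalized disconnection exponents}, arXiv:1901.05436.

\bibitem{RS} S. Rohde and O. Schramm, \emph{Basic properties of SLE}, Ann. of Math. 161 (2005), 883--924.

\bibitem{V} B. Vir\'ag, \emph{Brownian beads}, Probab. Theory Related Fields 127 (2003), 367--387.

\bibitem{W1} W. Werner, \emph{Girsanov's transformation for SLE$(\kappa,\rho)$ processes, intersection exponents and hiding exponents}, Ann. Fac. Sci. Toulouse Math. 13 (2004), 121--147.

\bibitem{W2} W. Werner, \emph{Conformal restriction and related questions}, Probab. Surv. 2 (2005), 145--190.

\bibitem{Wu} H. Wu, \emph{Conformal restriction: the radial case}, Stochastic Process. Appl. 125 (2015), 552--570.

\bibitem{X} Z. Xie, \emph{Uniqueness of generalized conformal restriction measures}, arXiv:2611.13809.

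\bibitem{Yu} P. Yu, \emph{Time-reversal of multiple-force-point chordal SLE$_\kappa(\underline\rho)$}, arXiv:2211.04581.

\bibitem{Z} D. Zhan, \emph{Time-reversal of multiple-force-point SLE$_\kappa(\underline\rho)$ with all force points lying on the same side}, arXiv:1906.06005.

\end{thebibliography}

\end{document}
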